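# Optimal Real-Time Estimation of Generalized Dynamic Factor Models for Markets in Different Time Zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the common component of a large panel at the end of the sample, using only the data available when each market closes. We assume no finite static representation, no rational spectral density, no invertibility and no lower bound on factor strength. The estimator combines principal components of lagged data with one Cholesky factorization, and it matches the best one-sided filter that knows the model, up to an explicit remainder. With $N$ series, $T$ days and impulse responses of smoothness $s\ge 1/2$, it attains the minimax mean squared error, which is of order $(\log N)/N+T^{-2s/(2s+1)}$. When the first term dominates, it also attains the exact constant. The factor $\log N$ is the worst-case price of not seeing the future. A variant of the estimator delivers forecasts. We apply the theory to daily returns with arbitrarily many closing times.

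**Keywords:** Generalized Dynamic Factor Models; One-Sided Filters; Time-Zone Differences; Nowcasting; Minimax Rates.

**JEL classification:** C14; C32; C38; C55; G15.

## 1 Introduction

International news reaches stock markets in the order in which they trade, and prices may absorb it slowly. Daily returns therefore load on common shocks with lags that differ across markets. Linton, Tang and Wu (2022, LTW in what follows) model this with three closing times and an AR(1) global factor. These choices give a static form with fourteen factors, on which their estimation theory rests. With more closing times, or with unrestricted responses to news, no static form of fixed size exists.

The model that remains is the generalized dynamic factor model (GDFM) of Forni, Hallin, Lippi and Reichlin (2000), of which LTW's is a special case. The GDFM has had one well-known defect since its introduction. Its estimator, dynamic principal components, uses future observations. It therefore fails at the end of the sample, where nowcasts and forecasts are needed. The available remedies restrict the model.

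This paper solves the end-of-sample problem under a mild summability condition on the impulse responses. Let $q$ be the number of common shocks per day and $\sigma^2$ a bound on the idiosyncratic spectral density. There are three main results.

First, when the model is known, some one-sided filter has average squared error at most $(1+o(1))\,q\sigma^2(\log N)/N$. This holds in every GDFM, and the constant cannot be improved. The two-sided bound is $q\sigma^2/N$.

Second, when the model is unknown, a closed-form estimator matches the best one-sided filter with $m$ lags. The remainder is of order $q/N+qm/T$ plus a truncation error. The bound is non-asymptotic and holds for any schedule of closing times.

Third, this estimator is minimax rate-optimal for every relative growth of $N$ and $T$.

A simple case explains the logarithm. Let $N$ markets close one after another, each with unit loading on one serially independent factor. At its close, the $i$th market has seen $i$ noisy measurements of today's factor, so its error is $\sigma^2/(\sigma^2+i)$. The average over markets is about $\sigma^2(\log N)/N$. To first order, no pattern of leads and lags is worse than this.

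The estimator works because the optimal one-sided filter leaves a residual that is a contraction of its input, even when the factor dynamics are not invertible. Errors in the estimated factor space thus pass through the filter without amplification. The common shocks never have to be recovered.

### 1.1 Literature Review

There are three main approaches to one-sided estimation. The first assumes a finite number of static factors. It includes principal components (Stock and Watson, 2002; Bai, 2003), the one-sided estimator of Forni, Hallin, Lippi and Reichlin (2005), and the likelihood methods of Doz, Giannone and Reichlin (2012), Bai and Li (2016), Barigozzi and Luciani (2024) and LTW. Barigozzi, Fresoli and Ruiz (2026) compare the errors of such methods.

The second approach is due to Forni, Hallin, Lippi and Zaffaroni (2015, 2017), with inference in Barigozzi, Hallin, Luciani and Zaffaroni (2024). It is the closest to ours in aim. It allows an infinite-dimensional factor space, but it assumes rational spectral densities, strong factors, and finite autoregressive representations for small blocks of series. The last property holds generically by the results of Anderson and Deistler (2008).

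The third approach builds lags on top of static aggregates, as in Peña, Smucler and Yohai (2019) and Gersing (2024b). Its theory assumes finitely many lags, or that the static factors contain the common shocks. At the population level, Gersing (2024a) shows that one-sided representations exist for purely non-deterministic common components.

To the best of our knowledge, no earlier one-sided estimator has an error bound under our assumptions, and the minimax rate was not known.

Several ingredients are borrowed. Bounding a causal filtering error by a log-determinant goes back to Yovits and Jackson (1955) and Duncan (1970); see also Guo, Shamai and Verdú (2005). Theorem 1(i) is that idea applied to a spectral density of low rank. Principal components of stacked lags appear in Stock and Watson (2002). Together with diagonal averaging, they underlie singular spectrum analysis (see Agarwal, Alomar and Shah, 2022). We also use a standard reduced-rank inequality (Bunea, She and Wegkamp, 2011) and the circulant embedding of random Toeplitz matrices (see Meckes, 2007). The main new results are the oracle inequalities and the minimax theorem.

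### 1.2 Roadmap and Notation

Section 2 sets out the model and Section 3 the estimators. Section 4 states the theory, and Section 5 applies it to time zones. All proofs are in the Supplement.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{op}$ for the operator norm, and $\|Z\|_{L^2}=(\mathbb E\|Z\|^2)^{1/2}$. Inequalities between symmetric matrices are in the semidefinite order. A spectral density $f$ is scaled so that the variance is $(2\pi)^{-1}\int f$. Constants $C$ may change from line to line.

## 2 Model

### 2.1 Setup

We observe the $N\times1$ vectors
$$y_t=\chi_t+e_t,\qquad t=1,\dots,T,$$
where $\chi_t$ is the common component and $e_t$ is idiosyncratic. The series are numbered in order of closing time. A *zone* is the set of series that share a closing time. There may be any number of zones from $1$ to $N$, and one zone is the usual synchronous panel.

An estimator $\hat\chi_T$ is *real-time* if its $i$th entry depends only on $y_1,\dots,y_{T-1}$ and on the entries of $y_T$ that close no later than series $i$. Its risk is
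$$\mathcal R(\hat\chi_T):=N^{-1}\,\mathbb E\|\hat\chi_T-\chi_T\|^2 .$$

**Assumption 1.**

(i) $\chi_t=\sum_{k\ge0}\Lambda_ku_{t-k}$, where $u_t$ has finitely or countably many coordinates, $\sum_k\|\Lambda_k\|^2\le N$, and $\sum_kk\|\Lambda_k\|^2\le\kappa N$.

(ii) $e_t=\sum_{k\ge0}\Psi_k\varepsilon_{t-k}$, where each $\Psi_k$ is $N\times N$ and $\sum_k(1+k)^{1/2}\|\Psi_k\|_{op}\le\sigma$.

(iii) The vectors $(u_t,\varepsilon_t)$ are i.i.d. over $t$ and have independent coordinates. Each coordinate $x$ has mean zero, variance one and $\mathbb E\exp(x^2/\nu^2)\le2$.

Assumption 1(i) fixes the scale and asks the impulse responses to decay slowly on average. It does not require the shocks to be recoverable from the past of $\chi_t$, or any eigenvalue to be large. Assumption 1(ii) allows serial and cross-sectional correlation, with no sparsity or ordering. It implies that the spectral density of $e_t$ is at most $\sigma^2I$.

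Let $\Lambda_k^{(q)}$ be the first $q$ columns of $\Lambda_k$. The error from keeping $q$ shocks and $K$ lags is
$$\delta(q,K)^2:=\frac1N\Big(\sum_{k\ge0}\|\Lambda_k\|^2-\sum_{k=0}^K\|\Lambda_k^{(q)}\|^2\Big).$$

### 2.2 The Benchmark

A filter $W=(W_0,\dots,W_{m-1})$ of $N\times N$ matrices is *admissible* if $(W_0)_{ij}=0$ whenever series $j$ closes after series $i$. For $\lambda>0$, define
$$V_m:=\frac1N\min_{W\text{ admissible}}\Big\{\mathbb E\Big\|\chi_t-\sum_{h=0}^{m-1}W_h\chi_{t-h}\Big\|^2+\lambda\sum_{h=0}^{m-1}\|W_h\|^2\Big\}.\tag{2.1}$$
This is non-increasing in $m$. Let $V_\infty$ be its limit.

If $e_t$ is uncorrelated with the common component and has spectral density at most $\lambda I$, the minimizing filter applied to $y_t$ has risk at most $V_m$. If the data are Gaussian and $e_t$ is white noise with variance $\lambda I$, then $V_\infty$ is the smallest risk of any real-time estimator that knows the model and the infinite past.

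### 2.3 The Window Representation

For a window of $M$ days, let $Y_t:=(y_{t-M+1}^\intercal,\dots,y_t^\intercal)^\intercal$. Define $X_t$ and $E_t$ in the same way from $\chi_t$ and $e_t$, and put $\Gamma:=\mathbb E[X_tX_t^\intercal]$. For any $q$ and $K$,
$$X_t=BU_t+P_t,\qquad \mathbb E\|P_t\|^2=MN\delta(q,K)^2.\tag{2.2}$$
Here $U_t$ stacks the first $q$ shocks of the $M+K$ days ending at $t$, and $B$ is built from $\Lambda_0^{(q)},\dots,\Lambda_K^{(q)}$. The matrix $B$ has $q(M+K)$ columns, and $\|B\|^2\le MN$.

Partition the window into (day, zone) blocks in chronological order. An $NM\times NM$ matrix is *admissible* if it is block lower triangular for this partition.

## 3 Estimation

### 3.1 The Objective Function

Fix $m$ and set $M=2m$. Let $J$ select the rows belonging to the last $m$ days of the window. For a matrix $A$ with $NM$ rows, define
$$\Phi(G,A):=\big(\|J(I-G)A\|^2+\lambda\|JG\|^2\big)^{1/2}.\tag{3.1}$$
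This depends on $A$ only through $AA^\intercal$. The next lemma minimizes it in closed form.

**Lemma 1.** *Let $\Sigma\ge0$ be a matrix on a window of any length. Write $\Sigma+\lambda I=HDH^\intercal$, where $H$ is admissible with identity diagonal blocks and $D$ is block diagonal with blocks $D_b$. Put $G(\Sigma):=I-\lambda D^{-1}H^{-1}$.*

*(i) Among admissible matrices, $G(\Sigma)$ minimizes $\|(I-G)\Sigma^{1/2}\|^2+\lambda\|G\|^2$ separately in each block row. The minimum for block row $b$ is $\lambda\operatorname{tr}(I-\lambda D_b^{-1})$.*

*(ii) $\|I-G(\Sigma)\|_{op}\le1$.*

*(iii) The total minimum is at most $\lambda\log\det(I+\Sigma/\lambda)$.*

### 3.2 Real-Time-PC

The estimator has a lag length $m$, a rank $r$ and a penalty $\lambda$.

(i) Let $t_0:=\lfloor T/2\rfloor$, $S:=t_0-M+1$ and $\mathbf Y:=S^{-1/2}(Y_M,\dots,Y_{t_0})$.

(ii) Let $\hat{\mathbf Y}$ be a best approximation to $\mathbf Y$ of rank at most $r$, obtained by principal components.

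(iii) Compute $\hat G:=G(\hat{\mathbf Y}\hat{\mathbf Y}^\intercal)$. Let $\hat G_{kj}$ be its $N\times N$ block for days $k$ and $j$ of the window.

(iv) Set
$$\hat\chi_T:=\frac1m\sum_{k=m+1}^{2m}\sum_{j=1}^k\hat G_{kj}\,y_{T-k+j}.\tag{3.2}$$

Each row of day-blocks of $\hat G$ is a one-sided filter. Step (iv) aligns $m$ of these filters with day $T$ and averages them. The result is a real-time estimator, which we call *Real-Time-PC*.

### 3.3 Forecast-PC

Forecasting sets further filter coefficients to zero. A forecast $h_0\le m$ days ahead has $W_h=0$ for $h<h_0$. A forecast of each market just before its close has $W_0$ strictly block lower triangular.

Fix any such pattern of zeros and a gain bound $g\ge1$. Replace step (iii) by the convex program of minimizing $\Phi(G,\hat{\mathbf Y})$ over admissible $G$, subject to two constraints: $\|J(I-G)\|_{op}\le g$, and each $G_{kj}$ has the zeros required at lag $k-j$. We call the resulting estimator (3.2) *Forecast-PC*.

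Its benchmark $F_m$ is the minimum in (2.1) over filters with the required zeros and with $\sup_\theta\|I-\sum_hW_he^{-\mathrm ih\theta}\|_{op}\le g$.

## 4 Large Sample Theories

### 4.1 The Known Model

Write $\ell:=\log(1+N/(\lambda q))$.

**Theorem 1.**

*(i) Let $\chi_t$ be any mean-zero covariance stationary process with $\mathbb E\|\chi_t\|^2\le N$ and a spectral density of rank at most $q$ almost everywhere. Then $V_\infty\le\lambda q\ell/N$.*

*(ii) Fix $q$ and $\lambda$. For every closing schedule, the supremum of $V_\infty$ over these processes is $(1+o(1))\lambda q(\log N)/N$ as $N\to\infty$.*

*(iii) Under Assumption 1, for all $q,m\ge1$ and $K\ge0$,*
$$V_m^{1/2}\le\Big[\frac{\lambda q\ell}{N}\Big(1+\frac Km\Big)\Big]^{1/2}+\delta(q,K).$$

*(iv) Suppose in addition that there is one zone, and that $\Lambda(\theta):=\sum_{k\le K}\Lambda_k^{(q)}e^{-\mathrm ik\theta}$ satisfies $\Lambda(\theta)^*\Lambda(\theta)\ge cNI_q$ for all $\theta$. Then*
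$$V_m^{1/2}\le\Big[\frac\lambda N\Big(\frac{2(\kappa+1)}c+\frac{qK\ell}m\Big)\Big]^{1/2}+\delta(q,K).$$

Theorem 1(i) covers the common component of every GDFM with bounded variances. For comparison, the two-sided Wiener filter has risk $\lambda(2\pi N)^{-1}\int\operatorname{tr}\{f(f+\lambda I)^{-1}\}\le\lambda q/N$. Theorem 1(ii) thus shows that one-sidedness costs a factor $\log N$ in the worst case, even in synchronous panels. Theorem 1(iv) shows that the logarithm disappears when the factors are strong and the memory $\kappa$ is bounded. It needs no condition on the zeros of the transfer function inside the unit disc.

### 4.2 Real-Time-PC and Forecast-PC

**Theorem 2.** *Suppose that Assumption 1 holds and $T\ge3$. There are constants $C_0$, depending only on $\nu$, and $C$, depending only on $(\kappa,\sigma,\nu,\lambda)$, with the following property. For every $q\ge1$ such that*
$$r\ge3qm\qquad\text{and}\qquad\alpha:=C_0\Big(\frac{qm\log T}T\Big)^{1/2}\le\frac12,$$
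*Real-Time-PC satisfies*
$$\mathcal R(\hat\chi_T)^{1/2}\le(1+\alpha)\max\Big(1,\frac\sigma{\sqrt\lambda}\Big)V_m^{1/2}+C\Big[\Big(\frac r{mN}\Big)^{1/2}+\Big(\frac rT\Big)^{1/2}+\delta(q,m)\Big].\tag{4.1}$$

The bound concerns the last day of the sample. It holds for every $N$, and the constants do not depend on the number of zones. The user needs only an upper bound on $q$. A wrong choice of $\lambda$ changes only the constants.

With $r=3qm$, the squared remainder is of order $q/N+qm/T+\delta(q,m)^2$. If there are $q$ shocks and the impulse responses decay geometrically, taking $m$ to be a large multiple of $\log T$ gives risk $O((\log N)/N+(\log T)/T)$ by Theorem 1(iii). This case includes rational models whose poles stay away from the unit circle.

**Theorem 3.** *Under the conditions of Theorem 2, Forecast-PC satisfies (4.1) with $F_m$ in place of $V_m$ and $Cg$ in place of $C$.*

Hence, for $\lambda\ge\sigma^2$ and a vanishing remainder, the risk of the forecast is at most $F_m+o(1)$.

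### 4.3 Minimax Optimality

For $s\ge1/2$, let $\mathcal P(q,s)$ be the class of models that satisfy Assumption 1 with $q$ shocks, $\kappa=1$, and
$$\sum_{k\ge0}(1+k)^{2s}\|\Lambda_k\|^2\le N.$$
We fix $\sigma>0$ and $\nu\ge2$, so that the class contains the Gaussian models. Define
$$\mathcal R^*_{N,T}:=\inf_{\hat\chi_T\text{ real-time}}\ \sup_{\mathcal P(q,s)}\mathcal R(\hat\chi_T).$$

**Theorem 4.** *Fix $q\ge1$ and $s\ge1/2$. Let $N,T\to\infty$ at any relative rate, under any sequence of closing schedules. Then:*

*(i)*
$$\mathcal R^*_{N,T}\asymp\frac{\log N}N+T^{-2s/(2s+1)}.$$
*Real-Time-PC attains this rate with $m=\lceil T^{1/(2s+1)}\rceil$, $r=3qm$ and any fixed $\lambda$.*

*(ii) If $T^{-2s/(2s+1)}=o((\log N)/N)$, then*
$$\mathcal R^*_{N,T}=(1+o(1))\,\frac{q\sigma^2\log N}N.$$
*The same estimator attains this constant when $\lambda=\sigma^2$.*

The second term in the rate is the cost of learning each series' impulse response, and it would remain if the shocks were observed. The first term would remain if the parameters were known. There is no further cost from knowing neither.

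The lower bound for the first term uses factors whose strength falls short of $N$ by a power of $\log N$. With strong factors the estimator does better.

**Corollary 1.** *Suppose that there is one zone, the model is in $\mathcal P(q,s)$ with $s>1/2$, and the $q$th eigenvalue of the spectral density of $\chi_t$ is at least $cN$ at all frequencies, for a fixed $c>0$. Let $\log N\le T^{1/2}$. Take $K=\lceil(T/\log N)^{1/(2s+1)}\rceil$, $m=K\lceil\log N\rceil$ and $r=3qm$. Then*
$$\mathcal R(\hat\chi_T)=O\big(N^{-1}+(T^{-1}\log N)^{2s/(2s+1)}\big).$$

These results have limits. They concern the cross-sectional average of squared errors, and they give no limiting distributions or structural loadings. The optimal $m$ depends on $s$. Theorems 2–4 assume independent sub-Gaussian innovations, which excludes conditional heteroskedasticity. We do not claim that the remainder in Theorem 3 is optimal.

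## 5 Application to Time Zones

We consider two models, each scaled to satisfy Assumption 1. Here $N$ is the total number of assets.

**Three continents.** LTW's model has six shocks per day: three innovations to the global factor and three continental factors. Its impulse responses decay geometrically, and the common component of each continent lies in a fixed space of dimension at most four.

**Arbitrary closing times.** Let $\mathsf W$ be a Brownian motion of fixed dimension $d_0$, representing the flow of news. Asset $i$ closes at time of day $\tau_i\in(0,1]$, and
$$\chi_{it}=\sum_{k\ge0}\int_0^1h_{ik}(v)^\intercal\,d\mathsf W(t-k-1+v),\qquad h_{i0}(v)=0\ \text{ for }v>\tau_i.\tag{5.1}$$
The response functions $h_{ik}$ are unknown. We assume only that the supremum and total variation of $h_{ik}$ are at most $Ca^k$ for some $a<1$. This allows every asset its own closing time, its own intraday exposure and its own speed of adjustment. The number of dynamic factors in (5.1) need not stay bounded as $N$ grows.

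**Corollary 2.** *Let $m$ be a sufficiently large multiple of $\log T$, let $r=3qm$, and let $N,T\to\infty$.*

*(i) In the three-continent model, with $q=6$, Real-Time-PC has risk $O(1/N+(\log T)/T)$.*

*(ii) In model (5.1), put $\zeta:=(\log N)/N+(\log T)/T$ and take $q\asymp\zeta^{-1/2}$. Then Real-Time-PC has risk $O(\zeta^{1/2})$.*

In part (i), the estimator is told neither the zero pattern nor the AR(1) law, yet it is within a factor $\log T$ of the usual rate $1/N+1/T$. In part (ii), it needs only the order in which the markets close.

## Supplement: Proofs

### S.1 Proof of Lemma 1

The objective is strictly convex and is a sum over block rows. Its gradient is $2\{G(\Sigma+\lambda I)-\Sigma\}$. At $G=G(\Sigma)$ we have $(I-G)(\Sigma+\lambda I)=\lambda H^\intercal$, so the gradient equals $2\lambda(I-H^\intercal)$. This vanishes in all admissible positions, which proves optimality.

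Put $Z:=I-G(\Sigma)$. Then
$$Z(\Sigma+\lambda I)Z^\intercal=\lambda^2D^{-1},\qquad Z\Sigma Z^\intercal+\lambda GG^\intercal=\lambda^2D^{-1}+\lambda(I-Z-Z^\intercal).$$
The diagonal blocks of $Z$ are $\lambda D_b^{-1}$, which gives the minimum in (i).

Each $D_b$ is a Schur complement of a matrix that is at least $\lambda I$, so $D\ge\lambda I$. Hence $\lambda ZZ^\intercal\le\lambda^2D^{-1}\le\lambda I$, which is (ii).

Part (iii) follows from $1-1/x\le\log x$ and $\det D=\det(\Sigma+\lambda I)$. ∎

We shall use two consequences of the triangle inequality. Suppose $\|J(I-G)\|_{op}\le g$. For matrices $A$ and $A'$ of the same size,
$$|\Phi(G,A)-\Phi(G,A')|\le g\|A-A'\|.\tag{S.1}$$
Also $\|J(I-G)\Gamma^{1/2}\|=\|J(I-G)X_t\|_{L^2}$ for each fixed $G$, so (2.2) gives
$$\Phi(G,\Gamma^{1/2})\le\Phi(G,B)+g(MN)^{1/2}\delta(q,K).\tag{S.2}$$
Both hold for any window length and any row selection $J$.

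### S.2 Proof of Theorem 1

In this proof the window has $m$ days and $J=I$. By stationarity, the rows of day $k$ contribute $NV_k$ to $\min_G\Phi(G,\Gamma^{1/2})^2$. Since $V_k$ is non-increasing,
$$mNV_m\le\min_{G\text{ admissible}}\Phi(G,\Gamma^{1/2})^2.\tag{S.3}$$

**(i)** By Lemma 1(iii), $NV_m\le\lambda m^{-1}\log\det(I+\Gamma/\lambda)$. The Szegő–Kolmogorov formula (Wiener and Masani, 1957) states that $m^{-1}$ times the log-determinant of the $m$-day covariance matrix of a full-rank stationary process converges to the average log-determinant of its spectral density. Applied to the density $I+f/\lambda$, it gives
$$NV_\infty\le\frac\lambda{2\pi}\int\log\det\big(I+f(\theta)/\lambda\big)\,d\theta .$$
At most $q$ eigenvalues of $f$ are non-zero, and $(2\pi)^{-1}\int\operatorname{tr}f\le N$. By Jensen's inequality the right side is at most $\lambda q\ell$.

**(ii)** The upper bound is (i). For the lower bound it suffices to treat one zone, because that schedule provides the most information.

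Fix $\eta>0$, let $n:=\lfloor N/q\rfloor$, and put $\gamma_k:=\eta(1+\eta)^k$. Assign a separate set of $n$ series to each of $q$ Gaussian shocks. Within each set, form groups $k=0,\dots,K$ of sizes $n_k:=\lceil\lambda\gamma_k\rceil$. Each series in group $k$ has common component $(\lambda\gamma_k/n_k)^{1/2}u_{t-k}$, where $u$ is the shock of that set. Unused series have zero loadings. Take
$$K+1:=\Big\lfloor\frac{\log(n/(2\lambda))}{\log(1+\eta)}\Big\rfloor .$$
Then $\lambda\sum_k\gamma_k\le n/2$. So for large $N$ the groups fit into the set, and $\mathbb E\|\chi_t\|^2\le N$.

Add Gaussian white noise with variance $\lambda$. By day $t$, the shock $u_{t-k}$ has been measured by groups $0,\dots,k$ only. Its conditional variance is therefore
$$(1+\gamma_0+\dots+\gamma_k)^{-1}=(1+\eta)^{-k-1}.$$
Group $k$ thus contributes $\lambda\gamma_k(1+\eta)^{-k-1}=\lambda\eta/(1+\eta)$ to the total error, and
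$$NV_\infty=\lambda q(K+1)\frac\eta{1+\eta}.\tag{S.4}$$
Let $N\to\infty$ and then $\eta\to0$, noting that $\eta/\{(1+\eta)\log(1+\eta)\}\to1$.

**(iii)** The matrix $BB^\intercal$ has rank at most $q(m+K)$ and trace at most $mN$. By concavity, $\log\det(I+BB^\intercal/\lambda)\le q(m+K)\ell$. Use $G=G(BB^\intercal)$ in (S.3), and apply Lemma 1 and (S.2) with $g=1$.

**(iv)** As in (iii), it suffices to bound $\min_G\Phi(G,B)^2$. Write $B=(B_o,B_w)$, where $B_w$ loads the shocks dated inside the window and $B_o$ loads the $qK$ earlier ones. Let $D_k$ and $D_k^w$ be the blocks in Lemma 1 for $BB^\intercal$ and $B_wB_w^\intercal$. Schur complements are monotone, so $D_k\ge D_k^w\ge\lambda I$.

The function $D\mapsto\log\det D+\lambda\operatorname{tr}D^{-1}$ is non-decreasing on $\{D\ge\lambda I\}$, because its gradient $D^{-1}-\lambda D^{-2}$ is positive semidefinite there. Summing over $k$ and using Lemma 1(i),
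$$\min_G\Phi(G,B)^2-\min_G\Phi(G,B_w)^2\le\lambda\log\frac{\det(BB^\intercal+\lambda I)}{\det(B_wB_w^\intercal+\lambda I)}\le\lambda\log\det(I+B_o^\intercal B_o/\lambda).$$
Since $\|B_o\|^2\le KN$, the right side is at most $\lambda qK\ell$.

It remains to bound the contribution of day $k$ to $\min_G\Phi(G,B_w)^2$. Let $A$ be the leading $k$-day block of $B_w$, and let $\beta$ be its last row of blocks. Let $(\mu_j,v_j)$ be the eigenvalues and orthonormal eigenvectors of $A^\intercal A$. The contribution is
$$\min_Z\big\{\|\beta-ZA\|^2+\lambda\|Z\|^2\big\}=\lambda\sum_j\frac{\|\beta v_j\|^2}{\lambda+\mu_j}.$$

Let $A_+$ collect the effects of the same shocks on the days after $k$. Then $\|A_+\|^2\le\sum_hh\|\Lambda_h\|^2\le\kappa N$. By Parseval's identity and the hypothesis,
$$A^\intercal A+A_+^\intercal A_+\ge cNI .$$
So $\mu_j<cN/2$ implies $\|A_+v_j\|^2>cN/2$, and there are at most $2\kappa/c$ such $j$. Each of them adds at most one to the sum, because $\|\beta v_j\|^2\le\mu_j$. The other terms add at most $2\|\beta\|^2/(cN)\le2/c$ in total. Each day therefore contributes at most $2\lambda(\kappa+1)/c$. ∎

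### S.3 Two Random Matrix Lemmas

From now on $M=2m$, and we use (2.2) with $K=m$. Define $\mathbf X,\mathbf E,\mathbf U,\mathbf P$ in the same way as $\mathbf Y$. Then
$$\mathbf Y=\mathbf X+\mathbf E,\qquad\mathbf X=B\mathbf U+\mathbf P .$$
If $C_0$ is large enough, the condition $\alpha\le1/2$ implies $M\le T/8$, $S\ge T/4$, $3qm\le T$ and $m\log T\le T$.

**Lemma 2.** $\mathbb E\|\mathbf E\|_{op}^2\le C(1+mN/T)$.

*Proof.* Let $\mathbf Z$ be the $NM\times S$ matrix whose columns are consecutive windows of $\varepsilon_t$. Then $S^{1/2}\mathbf E=\sum_k(I_M\otimes\Psi_k)\mathbf Z_k$, where each $\mathbf Z_k$ is distributed as $\mathbf Z$. By Minkowski's inequality,
$$S\,\mathbb E\|\mathbf E\|_{op}^2\le\sigma^2\,\mathbb E\|\mathbf Z\|_{op}^2 .$$

Add columns so that their number is a multiple of $M$, and split them into consecutive groups of $M$. It suffices to bound the submatrix $\mathbf Z'$ of odd-numbered groups, since the even ones are treated in the same way. Let $p\le S/M+1$ be the number of odd groups.

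Group $b$ has $(j,l)$ block $\varepsilon^b_{j+l}$ for $0\le j,l<M$, where $\varepsilon^b_0,\dots,\varepsilon^b_{2M-1}$ are consecutive innovations. Different odd groups use disjoint innovations. For each of the $2M$ Fourier frequencies $\omega$, let $Q(\omega)$ be the $N\times p$ matrix whose $b$th column is $(2M)^{-1/2}\sum_h\varepsilon_h^be^{-\mathrm i\omega h}$.

Take unit vectors $v=(v_j)$ and $z=(z_l)$, with $v_j\in\mathbb R^N$ and $z_l\in\mathbb R^p$. Fourier inversion gives
$$v^\intercal\mathbf Z'z=(2M)^{-1/2}\sum_\omega\Big(\sum_jv_je^{\mathrm i\omega j}\Big)^{\!\intercal}Q(\omega)\Big(\sum_lz_le^{\mathrm i\omega l}\Big).$$
By the Cauchy–Schwarz inequality and Parseval's identity,
$$\|\mathbf Z'\|_{op}\le(2M)^{1/2}\max_\omega\|Q(\omega)\|_{op}.$$

The real part of $Q(\omega)$ has independent centred entries with sub-Gaussian norm at most $C\nu$, and so does the imaginary part. The operator norm of such a matrix exceeds $C\nu(\sqrt N+\sqrt p+x)$ with probability at most $2e^{-x^2}$ (Vershynin, 2018, Theorem 4.4.5). A union bound over $\omega$ and integration give
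$$\mathbb E\|\mathbf Z\|_{op}^2\le C(MN+S+M\log2M).$$
The lemma follows because $M\log2M\le CT$ and $S\ge T/4$. ∎

**Lemma 3.** *If $C_0$ is large enough, then $\mathbf U\mathbf U^\intercal\ge(1-\alpha)I$ with probability at least $1-2T^{-2}$.*

*Proof.* The vector $U_t$ covers $w:=3m$ days and has dimension $d:=qw$. Split the dates into $p:=\lfloor S/w\rfloor$ consecutive groups of size $w$, and discard the rest. Let $A_b:=\sum_tU_tU_t^\intercal$, with the sum over group $b$. Then $A_b\ge0$ and $\mathbb EA_b=wI$. The $A_b$ with odd $b$ are independent, and so are those with even $b$.

We first bound $\mathbb EA_b^2$. The matrix $\mathbb E[(U_tU_t^\intercal)^2]$ is diagonal, with entries at most $d+2\nu^4$. For $t\ne t'$, the same coordinate of $U_t$ and of $U_{t'}$ is never the same random variable. Only two pairings then survive in the fourth moments, and
$$\mathbb E[U_tU_t^\intercal U_{t'}U_{t'}^\intercal]=I+\big(\mathbb E[U_tU_{t'}^\intercal]\big)^2 .$$
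This has operator norm at most 2. Hence $\mathbb EA_b^2\le vI$ with $v:=Cqw^2$.

Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have, for $\phi>0$,
$$\mathbb Ee^{-\phi A_b}\le\exp(-\phi w+\phi^2v/2)\,I.$$
For independent symmetric matrices $Z_b$, Tropp (2012, Lemma 3.4) gives $\mathbb E\operatorname{tr}\exp(\sum Z_b)\le\operatorname{tr}\exp(\sum\log\mathbb Ee^{Z_b})$. Apply this to $-\phi A_b$ over the $p'\le p$ groups of one parity. Markov's inequality and optimization over $\phi$ yield
$$\mathbb P\Big(\lambda_{\min}\big(\textstyle\sum_bA_b\big)\le p'w-x\Big)\le d\exp\big(-x^2/(2pv)\big).$$

Take $x^2=6pv\log T$ and recall that $d\le T$. With probability at least $1-2T^{-2}$, we get $S\,\mathbf U\mathbf U^\intercal\ge(S-w-2x)I$. Finally, $(w+2x)/S\le C(qm\log T/T)^{1/2}$. ∎

### S.4 Proofs of Theorems 2 and 3

For Theorem 2, put $g:=1$, $V:=V_m$ and $G^*:=G(\Gamma)$. For Theorem 3, put $V:=F_m$, and let $G^*$ be the lower triangular block Toeplitz matrix of the filter that attains $F_m$. In both cases $G^*$ is non-random, and:

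- (a) $\|J(I-\hat G)\|_{op}\le g$ and $\|J(I-G^*)\|_{op}\le g$;
- (b) $\Phi(\hat G,\hat{\mathbf Y})\le\Phi(G^*,\hat{\mathbf Y})$;
- (c) $\Phi(G^*,\Gamma^{1/2})^2\le mNV$.

For Theorem 2 these follow from Lemma 1 and $V_k\le V_m$ for $k>m$. For Theorem 3, the operator norm of a Toeplitz matrix is at most the supremum of the norm of its symbol, so $G^*$ is feasible. Moreover, the rows of each day $k>m$ contain the whole filter, which gives (c).

Write $\delta:=\delta(q,m)$.

*Step 1: separating the filter from the last window.* Replace all innovations dated $t_0$ or earlier by an independent copy, and call the resulting processes $\chi'_t$ and $e'_t$. They have the same joint law as $\chi_t$ and $e_t$, and they are independent of $\hat G$. For $t>T-M$ we have $t-t_0\ge T/4$, so Assumption 1 gives
$$\mathbb E\|\chi_t-\chi_t'\|^2\le8\kappa N/T,\qquad\mathbb E\|e_t-e_t'\|^2\le8\sigma^2N/T.$$

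The error $\hat\chi_T-\chi_T$ is the average over $k=m+1,\dots,2m$ of
$$\xi_k:=\sum_{j\le k}\hat G_{kj}e_{T-k+j}-\sum_{j\le k}(I-\hat G)_{kj}\chi_{T-k+j}.$$
Let $\xi_k'$ be the same expression in the primed processes. By (a), the two coefficient matrices have operator norms at most $1+g$ and $g$. They act on at most $M$ days. Hence $\|\xi_k-\xi_k'\|_{L^2}\le Cg(mN/T)^{1/2}$.

The primed processes are stationary and mutually uncorrelated, and a window of $e'_t$ has covariance matrix at most $\sigma^2I$. Therefore
$$\sum_k\mathbb E\big[\|\xi'_k\|^2\,\big|\,\hat G\big]\le\|J(I-\hat G)\Gamma^{1/2}\|^2+\sigma^2\|J\hat G\|^2 .$$
By convexity and Minkowski's inequality,
$$\mathcal R(\hat\chi_T)^{1/2}\le\max\Big(1,\frac\sigma{\sqrt\lambda}\Big)\frac{\|\Phi(\hat G,\Gamma^{1/2})\|_{L^2}}{(mN)^{1/2}}+Cg\Big(\frac mT\Big)^{1/2}.\tag{S.5}$$

*Step 2: the principal components.* Let $\Delta:=\hat{\mathbf Y}-B\mathbf U$. The rank of $B\mathbf U$ is at most $3qm\le r$, so $\|\mathbf Y-\hat{\mathbf Y}\|\le\|\mathbf Y-B\mathbf U\|$. Expanding the squares, and noting that $\Delta$ has rank at most $2r$,
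$$\|\Delta\|^2\le2\operatorname{tr}\{\Delta^\intercal(\mathbf E+\mathbf P)\}\le2\|\Delta\|\big(\sqrt{2r}\,\|\mathbf E\|_{op}+\|\mathbf P\|\big).$$
Lemma 2 and $\mathbb E\|\mathbf P\|^2=MN\delta^2$ now give
$$\frac{\|\Delta\|_{L^2}+\|\mathbf P\|_{L^2}}{(mN)^{1/2}}\le C\Big[\Big(\frac r{mN}\Big)^{1/2}+\Big(\frac rT\Big)^{1/2}+\delta\Big].\tag{S.6}$$

*Step 3: comparison with the benchmark.* By (S.1), (a) and (b),
$$\Phi(\hat G,B\mathbf U)\le\Phi(\hat G,\hat{\mathbf Y})+g\|\Delta\|\le\Phi(G^*,\hat{\mathbf Y})+g\|\Delta\|\le\Phi(G^*,\mathbf X)+2g\|\Delta\|+g\|\mathbf P\|.$$
On the event of Lemma 3,
$$\Phi(\hat G,B)\le(1-\alpha)^{-1/2}\Phi(\hat G,B\mathbf U)\le(1+\alpha)\Phi(\hat G,B\mathbf U).$$
Together with (S.2), this shows that on that event
$$\Phi(\hat G,\Gamma^{1/2})\le(1+\alpha)\Phi(G^*,\mathbf X)+3g\big(\|\Delta\|+\|\mathbf P\|\big)+g(MN)^{1/2}\delta .$$
Since $G^*$ is non-random and $\mathbb E[\mathbf X\mathbf X^\intercal]=\Gamma$, property (c) gives $\mathbb E\,\Phi(G^*,\mathbf X)^2\le mNV$.

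Off that event, (a) gives
$$\Phi(\hat G,\Gamma^{1/2})^2\le g^2MN+\lambda(1+g)^2mN .$$
This adds at most $Cg(mN)^{1/2}/T$ to the $L^2$ norm. Substituting these bounds and (S.6) into (S.5), and using $m\le r$, proves both theorems. ∎

### S.5 Proof of Theorem 4

*Upper bounds.* In $\mathcal P(q,s)$ we have $\delta(q,K)\le(K+1)^{-s}$. With the stated $m$ and $r$, we have $\alpha\to0$. Fix $\eta\in(0,1]$ and apply Theorem 1(iii) with $K=\lfloor\eta m\rfloor$. Theorem 2 then gives, uniformly over the class,
$$\mathcal R(\hat\chi_T)^{1/2}\le(1+\alpha)\Big[\frac{(1+\eta)\max(\lambda,\sigma^2)\,q\ell}N\Big]^{1/2}+C_\eta\big(N^{-1/2}+T^{-s/(2s+1)}\big).$$
Taking $\eta=1$ gives the upper bound in (i). Under the condition of (ii), the last term is $o(((\log N)/N)^{1/2})$. Taking $\lambda=\sigma^2$ and letting $\eta\to0$ after $N,T\to\infty$ gives the upper bound in (ii).

*The lower bound in $N$.* Use the Gaussian model in the proof of Theorem 1(ii), with $\lambda=\sigma^2$, $\Psi_0=\sigma I$, and now
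$$K+1:=\Big\lfloor\frac{\log\{n/(\log n)^{2s+1}\}}{\log(1+\eta)}\Big\rfloor .$$
For large $N$,
$$\sum_k(1+k)^{2s}\|\Lambda_k\|^2\le q\sigma^2(K+1)^{2s}\frac n{(\log n)^{2s+1}}\le N,$$
so the model belongs to $\mathcal P(q,s)$. No real-time estimator improves on the conditional mean given all data up to the end of day $T$. By (S.4), and letting $\eta\to0$,
$$\liminf\frac{N\,\mathcal R^*_{N,T}}{\log N}\ge q\sigma^2 .$$
This completes (ii).

*The lower bound in $T$.* We use the van Trees argument (Gill and Levit, 1995). Let $K:=\lfloor T^{1/(2s+1)}\rfloor$. Use one Gaussian shock and put $z_t:=(u_t,\dots,u_{t-K+1})^\intercal$. Let
$$y_{it}=\vartheta_i^\intercal z_t+\sigma\varepsilon_{it}$$
with Gaussian noise. Draw all entries of all $\vartheta_i$ independently from the density $\sqrt T\cos^2(\pi\sqrt Tx/2)$ on $|x|\le T^{-1/2}$. This density has Fisher information $\pi^2T$. Every draw lies in $\mathcal P(q,s)$, because $K^{2s+1}\le T$.

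Allow the estimator to use the shocks as well as all of $y_1,\dots,y_T$. Let $\psi_i$ be the gradient in $\vartheta_i$ of the log joint density of the data, the shocks and the parameters. For any estimator with finite Bayes risk, integration by parts gives
$$\mathbb E\big[(\hat\chi_{iT}-\vartheta_i^\intercal z_T)\,z_T^\intercal\psi_i\big]=\mathbb E\|z_T\|^2=K.$$
Also,
$$\mathbb E(z_T^\intercal\psi_i)^2=\sigma^{-2}\sum_{t=1}^T\mathbb E(z_T^\intercal z_t)^2+\pi^2TK.$$

For $t<T$, the variable $z_T^\intercal z_t$ is a sum of $K$ orthonormal products, so its second moment is $K$. For $t=T$ the second moment is $K(K+2)$. The sum over $t$ is therefore at most $3KT$. By the Cauchy–Schwarz inequality,
$$\mathbb E(\hat\chi_{iT}-\chi_{iT})^2\ge\frac K{(3\sigma^{-2}+\pi^2)\,T}\qquad\text{for every }i.$$
The right side is of order $T^{-2s/(2s+1)}$. The maximal risk is at least the Bayes risk, and the larger of the two lower bounds is at least half their sum. This proves (i). ∎

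### S.6 Proofs of the Corollaries

*Corollary 1.* By the Cauchy–Schwarz inequality and $s>1/2$,
$$\sum_{k>K}\|\Lambda_k\|\le N^{1/2}\Big(\sum_{k>K}(1+k)^{-2s}\Big)^{1/2}=o(N^{1/2}).$$
So the truncated transfer function eventually satisfies the hypothesis of Theorem 1(iv), with $c/4$ in place of $c$. Since $K\ell/m=O(1)$, we get $V_m=O(N^{-1}+K^{-2s})$. Both $K^{-2s}$ and $m/T$ are $O((T^{-1}\log N)^{2s/(2s+1)})$, and $\alpha\to0$. Apply Theorem 2. ∎

*Corollary 2.* (i) Take $W_0$ block diagonal, projecting each continent on the space that contains its common component. This gives $V_m\le12\lambda/N$. Geometric decay gives $\delta(6,m)^2=O(1/T)$. Apply Theorem 2.

(ii) Expand each day's Brownian increments in the Haar basis, ordered from coarse to fine. The coefficients are i.i.d. standard normal and form $u_t$. Keeping the first $d_02^j$ of them replaces each $h_{ik}$ by its averages over $2^j$ equal intervals. For a function of total variation $v$, this has squared $L^2$ error at most $v^22^{-j}$. Hence
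$$\delta(q,m)^2\le C(q^{-1}+a^{2m})\le C(q^{-1}+T^{-1}).$$
Theorem 1(iii) with $K=m$ and Theorem 2 give risk $O(q\zeta+1/q)=O(\zeta^{1/2})$. The condition on $\alpha$ holds eventually because $q=O(T^{1/2})$. ∎
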